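\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{A direct solution of the tacnode Riemann-Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuijlaars expressed the solution of the $4\times4$ tacnode Riemann-Hilbert problem
through integrals of Airy resolvent functions. We give a short proof of his theorem,
for all admissible parameters, by checking the jumps and the asymptotic condition
directly. The jumps come from a convolution identity for Airy functions, and the
asymptotics from integration by parts.

Neither the solvability of the problem nor its Lax pair is assumed. Solvability and
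the differential equation in $z$ are consequences of the proof.
\end{abstract}

\section{Introduction}

The tacnode Riemann-Hilbert (RH) problem was introduced by Delvaux, Kuijlaars and
Zhang \cite{DKZ} to describe non-intersecting Brownian motions near a point where two
groups of paths touch. Duits and Geudens \cite{DG} met it, with one more parameter,
in the two-matrix model. It also underlies recent work on gap probabilities and
counting statistics of the tacnode process \cite{Xu,YZ}.

Delvaux \cite{Del} found formulas for two columns of the solution in terms of the
resolvent of the Airy kernel, and Kuijlaars \cite{Kui} found the complete solution.
It is assembled from six vector functions that obey two linear relations. The proof in
\cite{Kui} starts from the existence of the solution and from its differential
equation. The relations emerge only at the end, and \cite{Kui} asks for a
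derivation of them from the integral formulas. Liechty and Wang \cite{LW} later gave
another representation of the solution, as an integral transform of the
Flaschka-Newell functions.

In this paper we reverse the order of the argument in \cite{Kui}. We first derive the
linear relations from the formulas, which answers that question and gives the
jumps. We then expand each vector in a half-plane, where no deformation of contours
is needed. The Phragm\'en-Lindel\"of principle supplies the remaining directions.

Section \ref{sec:statement} contains the statements, and section \ref{sec:comparison}
compares the proof with earlier ones and names the sources of its ingredients.
The proofs are in section \ref{sec:proofs}, apart from the evaluation of a few matrix
entries, which is in section \ref{sec:appendix}.

\section{Statement of results} \label{sec:statement}

\subsection{The RH problem}

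Fix $r_1,r_2>0$ and $s_1,s_2,\tau\in\mathbb R$. For $k$ modulo $6$, let $\Gamma_k$ be the
ray $\arg z=k\pi/3$, oriented outwards, and let $\Omega_k$ be the open sector between
$\Gamma_k$ and $\Gamma_{k+1}$. Thus $\Omega_k$ lies on the $+$-side of $\Gamma_k$. Put
\begin{align*}
J_0&=\left(\begin{smallmatrix}0&0&1&0\\0&1&0&0\\-1&0&0&0\\0&0&0&1\end{smallmatrix}\right),&
J_1&=\left(\begin{smallmatrix}1&0&0&0\\-1&1&0&0\\1&0&1&1\\0&0&0&1\end{smallmatrix}\right),&
J_2&=\left(\begin{smallmatrix}1&1&0&0\\0&1&0&0\\0&0&1&0\\0&-1&-1&1\end{smallmatrix}\right),\\
J_3&=\left(\begin{smallmatrix}1&0&0&0\\0&0&0&-1\\0&0&1&0\\0&1&0&0\end{smallmatrix}\right),&
J_4&=\left(\begin{smallmatrix}1&-1&0&0\\0&1&0&0\\0&0&1&0\\0&-1&1&1\end{smallmatrix}\right),&
J_5&=\left(\begin{smallmatrix}1&0&0&0\\1&1&0&0\\1&0&1&-1\\0&0&0&1\end{smallmatrix}\right).
\end{align*}
With principal branches, let
\[ \theta_1(z)=\tfrac23r_1(-z)^{3/2}+2s_1(-z)^{1/2},\qquad
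   \theta_2(z)=\tfrac23r_2z^{3/2}+2s_2z^{1/2}, \]
and let $v_1,\dots,v_4$ be the columns of
\begin{multline*}
V(z)=\diag\big((-z)^{-1/4},z^{-1/4},(-z)^{1/4},z^{1/4}\big)\,
\frac1{\sqrt2}\begin{pmatrix}1&0&-i&0\\0&1&0&i\\-i&0&1&0\\0&i&0&1\end{pmatrix}\\
\times\diag\big(e^{-\theta_1+\tau z},e^{-\theta_2-\tau z},e^{\theta_1+\tau z},e^{\theta_2-\tau z}\big).
\end{multline*}
A solution of the tacnode RH problem is a $4\times4$ matrix function $M$ that is analytic
in each $\Omega_k$, extends continuously to its closure, and satisfies
\begin{align}
M_+&=M_-J_k &&\text{on }\Gamma_k,\quad k=0,\dots,5, \label{eq:jump}\\
M(z)&=\big(I+M^{(1)}z^{-1}+O(z^{-2})\big)V(z) &&\text{as }z\to\infty, \label{eq:asy}
\end{align}
for some constant matrix $M^{(1)}$.

\subsection{The linear system associated with Painlev\'e II}

We use the constants
\begin{equation}\label{eq:constants}
\begin{gathered}
C=(r_1^{-2}+r_2^{-2})^{1/3},\qquad \mu=\frac{2\tau}{r_1^2+r_2^2},\qquad
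\lambda=\tau-r_1^2\mu=r_2^2\mu-\tau,\\
t=\frac1C\Big(\frac{2s_1}{r_1}+\frac{2s_2}{r_2}-(r_1^2+r_2^2)\mu^2\Big),\\
\gamma=\exp\Big(\tfrac13(r_1^4-r_2^4)\mu^3-2(r_1s_1-r_2s_2)\mu\Big),\qquad
D=\gamma\sqrt{r_1/r_2}.
\end{gathered}
\end{equation}
Let $q$ be the Hastings-McLeod solution of $q''=tq+2q^3$, characterized by
$q(t)/\Ai(t)\to1$ as $t\to+\infty$, and let $u=q'^2-tq^2-q^4$. From now on $q,q',u$
are evaluated at the point $t$ of \eqref{eq:constants}. The linear system of
\cite{Del,Kui} is
\begin{equation}\label{eq:ODE}
m'(z)=U(z)m(z),\qquad U=U_0+U_1,
\end{equation}
where
\begin{align*}
U_0&=\begin{pmatrix}
\tau-s_1^2&0&ir_1&0\\
0&-\tau+s_2^2&0&ir_2\\
i(r_1z-2s_1+s_1^4/r_1)&0&\tau+s_1^2&0\\
0&i(-r_2z-2s_2+s_2^4/r_2)&0&-\tau-s_2^2\end{pmatrix},\\
U_1&=\frac1C\begin{pmatrix}
u&q/D&0&0\\
-Dq&-u&0&0\\
i\beta_1&ir_1\beta/D&-u&r_1q/(r_2D)\\
ir_2D\beta&i\beta_2&-r_2Dq/r_1&u\end{pmatrix},
\end{align*}
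and
\[ \beta=C^2(q'+uq)-\Big(\frac{s_1^2}{r_1^2}+\frac{s_2^2}{r_2^2}\Big)q,\qquad
   \beta_k=\frac1{r_k}\Big(\frac{u^2-q^2}{C}-2s_k^2u\Big). \]
The first two rows of \eqref{eq:ODE} read
\begin{equation}\label{eq:m34}
\begin{aligned}
ir_1m_3&=m_1'-\Big(\tau-s_1^2+\frac uC\Big)m_1-\frac{q}{DC}m_2,\\
ir_2m_4&=m_2'+\Big(\tau-s_2^2+\frac uC\Big)m_2+\frac{Dq}{C}m_1.
\end{aligned}
\end{equation}

\subsection{Airy resolvent functions}

Let $K_t$ be the operator on $L^2(t,\infty)$ whose kernel is the Airy kernel
\[ \frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+\xi)\Ai(y+\xi)\,d\xi. \]
The following facts are classical, see Tracy and Widom \cite{TW}. The operator $I-K_t$
is invertible. If $Q_t=(I-K_t)^{-1}\Ai$ and $P_t=(I-K_t)^{-1}\Ai'$, then
\[ R_t(x,y)=\frac{Q_t(x)P_t(y)-P_t(x)Q_t(y)}{x-y} \]
is the kernel of $(I-K_t)^{-1}K_t$. Moreover $Q_t(t)=q$, $R_t(t,t)=u$ and
$\partial_tQ_t(x)=-qR_t(x,t)$. We move the endpoint to the origin and write
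\[ Q(x)=Q_t(t+x),\qquad R(x)=R_t(t+x,t), \]
so that
\begin{equation}\label{eq:values}
Q(0)=q,\qquad R(0)=u,\qquad Q'(0)=q'+uq.
\end{equation}
Both functions are entire, see Lemma \ref{lem:QR}.

\subsection{Six vector functions}

Let $\omega=e^{2\pi i/3}$ and $y_j(x)=\omega^j\Ai(\omega^jx)$. Put $\sigma_1=\sigma_2=-1$
and $\sigma_0=\sigma_3=\sigma_4=\sigma_5=1$, and define
\[ f_j(z)=\sigma_j\sqrt{2\pi}\,r^{1/6}\,y_j\big(r^{2/3}z+2sr^{-1/3}\big)\,e^{-r^2\mu z},
\qquad (r,s)=\begin{cases}(r_2,s_2),&j\text{ even},\\(r_1,s_1),&j\text{ odd}.\end{cases} \]
The vectors $m^{(0)},\dots,m^{(5)}$ of \cite{Kui} have the first two components
\begin{align}
\begin{pmatrix}m^{(j)}_1(z)\\m^{(j)}_2(z)\end{pmatrix}
&=e^{\lambda z}\begin{pmatrix}-D^{-1}\int_0^{\infty\omega^{-j}}f_j(z+Cx)Q(x)\,dx\\[1mm]
f_j(z)+\int_0^{\infty\omega^{-j}}f_j(z+Cx)R(x)\,dx\end{pmatrix},&& j=0,2,4,\label{eq:even}\\
\begin{pmatrix}m^{(j)}_1(z)\\m^{(j)}_2(z)\end{pmatrix}
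&=e^{\lambda z}\begin{pmatrix}f_j(-z)+\int_0^{\infty\omega^{-j}}f_j(-z+Cx)R(x)\,dx\\[1mm]
-D\int_0^{\infty\omega^{-j}}f_j(-z+Cx)Q(x)\,dx\end{pmatrix},&& j=1,3,5,\label{eq:odd}
\end{align}
with integration along rays. Their last two components are defined by \eqref{eq:m34}.

\subsection{The solution of the RH problem}

The first theorem is the main result of \cite[Theorem 2.8]{Kui}. We include in it the
existence and uniqueness statement, which is due to \cite{DKZ,DG,Del}.

\begin{theorem}\label{thm:RH}
The vectors $m^{(j)}$ are entire and satisfy
\begin{equation}\label{eq:relations}
m^{(0)}+m^{(3)}=m^{(1)}-m^{(5)}=m^{(2)}-m^{(4)}.
\end{equation}
The tacnode RH problem has exactly one solution. It equals $M_k$ in $\Omega_k$, where
\begin{equation}\label{eq:table}
\begin{aligned}
M_0&=\big({-m^{(5)}},\ m^{(0)},\ m^{(1)},\ m^{(2)}-m^{(1)}\big),\\
M_1&=\big(m^{(3)},\ m^{(0)},\ m^{(1)},\ m^{(2)}\big),\\
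M_2&=\big(m^{(3)},\ {-m^{(4)}},\ m^{(1)}-m^{(2)},\ m^{(2)}\big),\\
M_3&=\big(m^{(3)},\ m^{(2)},\ m^{(5)}-m^{(4)},\ m^{(4)}\big),\\
M_4&=\big(m^{(3)},\ m^{(0)},\ m^{(5)},\ m^{(4)}\big),\\
M_5&=\big(m^{(1)},\ m^{(0)},\ m^{(5)},\ m^{(4)}-m^{(5)}\big).
\end{aligned}
\end{equation}
\end{theorem}

The second theorem combines \cite[Theorem 2.5]{Kui} with the differential equation for
$M$ from \cite{Del}. For us it is a consequence of the first.

\begin{theorem}\label{thm:ODE}
Every $m^{(j)}$ solves \eqref{eq:ODE}. Hence $M'=UM$.
\end{theorem}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

The proof in \cite{Kui} rests on two substantial earlier results: the solvability of the RH
problem, and the determination of $U$ from the compatibility conditions of a Lax system
\cite{DKZ,DG,Del}. It then continues $Q$ and $R$ by means of an auxiliary $2\times2$ RH
problem, verifies \eqref{eq:ODE} with the Tracy-Widom differential identities, and
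matches recessive solutions. None of these steps occurs below. Painlev\'e II plays no
part in our proof of Theorem \ref{thm:RH}, where $q$ and $u$ enter only as the numbers
$Q(0)$ and $R(0)$.

The construction in \cite{LW} needs the Stokes data of the Flaschka-Newell system and
an asymptotic analysis of integral transforms of its solutions. In return it covers all
solutions of $q''=tq+2q^3$, which we do not. Contours with three legs are used there in
the spectral variable, and they make the linear relations among those integrals visible.
We use such a contour in the variable $x$.

Our tools are classical. The equations \eqref{eq:Marchenko} are the Marchenko equations
of Ablowitz and Segur \cite{AS}, and the Hankel operator behind them also appears in
\cite{Del}. Lemma \ref{lem:conv} is a version on three rays of the formulas for the
Laplace transform and the convolution of Airy functions on the real line, see
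\cite{VS,Wid}. Applying a Volterra operator to solutions of an uncoupled problem is the
dressing method of Zakharov and Shabat \cite{ZS}. Deducing a linear differential
equation from uniqueness is a standard device in that subject.

\section{Proofs of Theorems \ref{thm:RH} and \ref{thm:ODE}}\label{sec:proofs}

We use standard properties of the Airy function from \cite[Chapter 9]{DLMF}. The letter $c$
denotes positive constants that may change from line to line.

\subsection{Symmetry and estimates}

Let a tilde denote the exchange $(r_1,s_1)\leftrightarrow(r_2,s_2)$. It fixes $C,\mu,t$
and sends $\lambda,D$ to $-\lambda,D^{-1}$. For a vector function $m$ put
\[ m^*(z)=S\widetilde m(-z),\qquad S(x_1,x_2,x_3,x_4)^T=(x_2,x_1,-x_4,-x_3)^T. \]
By inspection $U(z)=-S\widetilde U(-z)S$, and therefore
\begin{equation}\label{eq:symU}
(m^*)'-Um^*=-(m'-Um)^*.
\end{equation}
In particular $*$ preserves \eqref{eq:m34}, and the definitions give
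\begin{equation}\label{eq:sym}
m^{(3)}=m^{(0)*},\quad m^{(5)}=-m^{(2)*},\quad m^{(1)}=-m^{(4)*},\qquad
v_1=v_2^*,\quad v_3=-v_4^*.
\end{equation}
So it is enough to calculate with even $j$.

One inequality provides the estimates we need. Let $h(w)=\frac23\re w^{3/2}$, with the
principal branch. The asymptotics of $\Ai$ give $|\Ai(w)|\le ce^{-h(w)}$ for all $w\in\mathbb C$.
For real $\xi$ we have
$\partial_\xi h(w+\xi)=\re(w+\xi)^{1/2}\ge(\re w+\xi)_+^{1/2}$, where $x_+=\max(x,0)$. Hence
\begin{equation}\label{eq:basic}
|\Ai(w+\xi)|\le c\exp\Big(-h(w)-\tfrac23(\xi-b)_+^{3/2}\Big)
\qquad\text{if }\xi\ge0,\ b\ge0,\ \re w\ge-b,
\end{equation}
with an absolute constant $c$.

Let $\mathcal G$ be the space of entire functions that are $O(e^{a|x|^{3/2}})$ for every
$a>2/3$. It is closed under multiplication by $x$ and, by Cauchy's estimate, under
differentiation.

\begin{lemma}\label{lem:QR}
The functions $Q$ and $R$ are integrable on $(0,\infty)$ and extend to elements of
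$\mathcal G$. For all $x\in\mathbb C$,
\begin{equation}\label{eq:Marchenko}
\begin{aligned}
Q(x)&=\Ai(t+x)+\int_0^\infty\Ai(t+x+y)R(y)\,dy,\\
R(x)&=\int_0^\infty\Ai(t+x+y)Q(y)\,dy.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(t+x+y)$, and let
$\psi(x)=\Ai(t+x)$. The shift by $t$ turns $K_t$ into $A^2$. So $Q=(I-A^2)^{-1}\psi$ and
$R=(I-A^2)^{-1}A\psi$. Thus $R=AQ$ and $Q=\psi+AR$, which is \eqref{eq:Marchenko} for $x\ge0$.

Now apply the Cauchy-Schwarz inequality and \eqref{eq:basic} with $w=t+x$ and $b=|w|$.
The integrals in \eqref{eq:Marchenko} converge locally uniformly for $x\in\mathbb C$, and the
right-hand sides are at most $c(1+|x|)^{1/2}e^{-h(t+x)}$ in modulus. This proves the
remaining claims.
\end{proof}

Let $H_j=\{z:\re(e^{-j\pi i/3}z)\ge0\}$ be the closed half-plane bisected by $\Gamma_j$.
For even $j$ and $g\in\mathcal G$ put
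\[ T_jg(z)=e^{\lambda z}\int_0^{\infty\omega^{-j}}f_j(z+Cx)g(x)\,dx. \]

\begin{lemma}\label{lem:T}
The integral converges absolutely, and $T_jg$ is entire and $O(e^{c|z|^{3/2}})$. Moreover
\begin{equation}\label{eq:Tbound}
T_jg(z)=O\big(|z|^{1/4}|e^{\lambda z}f_j(z)|\big)\qquad\text{as }z\to\infty\text{ in }H_j.
\end{equation}
\end{lemma}

\begin{proof}
For $x=\omega^{-j}\xi$, the argument of $\Ai$ in $f_j(z+Cx)$ is $w+\alpha\xi$, where
\[ w=\omega^j\big(r_2^{2/3}z+2s_2r_2^{-1/3}\big),\qquad \alpha=r_2^{2/3}C>1. \]
Fix $a$ with $\frac23<a<\frac23\alpha^{3/2}$. If $b\ge1$ and $\re w\ge-b$, then \eqref{eq:basic} gives
\[ |T_jg(z)|\le c\,|e^{-\tau z}|\,e^{-h(w)}
\int_0^\infty\exp\Big(a\xi^{3/2}-\tfrac23(\alpha\xi-b)_+^{3/2}\Big)d\xi. \]
The last integral is finite, and rescaling $\xi$ by $b$ shows that it is $O(e^{cb^{3/2}})$.
The choice $b=1+|w|$ gives the first claims. Since $\omega^j=e^{-j\pi i/3}$ for even $j$,
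one fixed $b$ serves for all $z\in H_j$. There $e^{-h(w)}=O(|w^{1/4}\Ai(w)|)$ as
$z\to\infty$, and \eqref{eq:Tbound} follows.
\end{proof}

Consequently all six $m^{(j)}$ are entire and $O(e^{c|z|^{3/2}})$.

\subsection{The linear relations}

\begin{lemma}\label{lem:conv}
For $z\in\mathbb C$ and $y\ge0$,
\begin{equation}\label{eq:conv}
\sum_{j=0,2,4}\sigma_j\int_0^{\infty\omega^{-j}}f_j(z+Cx)\Ai(t+x+y)\,dx=Df_3(-z+Cy).
\end{equation}
\end{lemma}

\begin{proof}
For $p,x_0\in\mathbb C$ let
\[ Y(p)=\sum_{j=0,2,4}\int_{x_0}^{x_0+\infty\omega^{-j}}y_j(x)e^{px}\,dx. \]
Since $y_0+y_2+y_4=0$, this does not depend on $x_0$. For the same reason the boundary terms
cancel when we use $xy_j=y_j''$ and integrate by parts twice, so $Y'=p^2Y$. Also
$Y(0)=3\int_0^\infty\Ai(x)\,dx=1$. Hence $Y(p)=e^{p^3/3}$. After an affine change of variable
this becomes
\begin{equation}\label{eq:Laplace}
\sum_{j=0,2,4}\sigma_j\int_0^{\infty\omega^{-j}}f_j(z+Cx)e^{-Cpx}\,dx
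=\frac{\sqrt{2\pi}}{C\sqrt{r_2}}\,e^{pz+\chi_2(-p)},
\end{equation}
where
\[ \chi_k(p)=\frac{(p-r_k^2\mu)^3}{3r_k^2}-\frac{2s_k}{r_k}(p-r_k^2\mu). \]
Expanding the cubes and using \eqref{eq:constants}, we find
\begin{equation}\label{eq:cubic}
\tfrac13(Cp)^3-tCp+\chi_2(-p)=\chi_1(p)+\log\gamma.
\end{equation}
This identity is what dictates the values of $C$, $t$ and $\gamma$.

Let $\Sigma$ run along two rays from $\infty e^{-\pi i/3}$ through $0$ to $\infty e^{\pi i/3}$.
Into the left-hand side of \eqref{eq:conv} we insert
\begin{equation}\label{eq:Aiint}
\Ai(w)=\frac{C}{2\pi i}\int_\Sigma e^{(Cp)^3/3-wCp}\,dp,\qquad w=t+x+y.
\end{equation}
With $\rho=C|p|$, the real part of the exponent is at most
\[ -\tfrac13\rho^3+|w|\rho\le\tfrac23|w|^{3/2}-\tfrac13\big|\rho-|w|^{1/2}\big|^3. \]
So the integral of the modulus in \eqref{eq:Aiint} is $O(e^{\frac23|w|^{3/2}})$, and the
estimate in the proof of Lemma \ref{lem:T} allows us to integrate over $x$ first.
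By \eqref{eq:Laplace} and \eqref{eq:cubic} the result is
\[ \gamma\,\frac{\sqrt{2\pi}}{\sqrt{r_2}}\,\frac1{2\pi i}\int_\Sigma e^{\chi_1(p)-(-z+Cy)p}\,dp. \]
The substitution $p=r_1^2\mu+r_1^{2/3}\zeta$ turns this into an Airy integral, with value
$Df_3(-z+Cy)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:relations}]
Apply $\sum_{j=0,2,4}\sigma_jT_j$ to both equations \eqref{eq:Marchenko}. The integrals over
$x$ and $y$ may be interchanged, because $|\Ai(t+x+y)|\le ce^{-h(t+x)}$ for $y\ge0$ and
$Q,R$ are integrable. Lemma \ref{lem:conv} and \eqref{eq:odd} give
\[ \sum_{j=0,2,4}\sigma_jT_jQ=Dm^{(3)}_1,\qquad \sum_{j=0,2,4}\sigma_jT_jR=-m^{(3)}_2. \]
Since $f_0-f_2+f_4=0$, these are the first two components of
$m^{(0)}-m^{(2)}+m^{(4)}=-m^{(3)}$. The last two follow from \eqref{eq:m34} by linearity.
Applying $*$ we obtain the other relation, $m^{(3)}+m^{(5)}-m^{(1)}=-m^{(0)}$.
\end{proof}

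\subsection{Expansions in half-planes}

For $j=0,\dots,5$, let $v^{(j)}$ be the analytic continuation from $\Gamma_j$ to
$H_j\setminus\{0\}$ of $v_2,v_3,v_4,v_1,v_4,v_3$, respectively. By \eqref{eq:sym} the $v^{(j)}$
transform under $*$ in the same way as the $m^{(j)}$. Given a formal matrix series
$P=\sum_{k\ge0}P_kz^{-k}$, we write $m\sim Pv$ on a set if
\[ m(z)-\sum_{k=0}^nP_kz^{-k}v(z)=O\big(|z|^{-n}\|v(z)\|\big) \]
for every $n$, uniformly as $z\to\infty$ in that set.

\begin{lemma}\label{lem:half}
There is one formal series $P=I+P_1z^{-1}+P_2z^{-2}+\cdots$ such that
$m^{(j)}\sim Pv^{(j)}$ in $H_j$ for all $j=0,\dots,5$.
\end{lemma}

\begin{proof}
For even $j$ the claim involves only columns $2$ and $4$ of $P$, and for odd $j$ only
columns $1$ and $3$. By symmetry we may therefore assume that $j$ is even. We write $T=T_j$.

\emph{Step 1: the Airy part.} Define $\varphi=(0,\varphi_2,0,\varphi_4)^T$ by
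\[ \varphi_2=e^{\lambda z}f_j(z),\qquad ir_2\varphi_4=\varphi_2'+(\tau-s_2^2)\varphi_2. \]
The Airy equation gives
\begin{equation}\label{eq:free}
(\partial_z+\tau)^2\varphi_2=(r_2^2z+2r_2s_2)\varphi_2,
\qquad\text{or equivalently}\qquad \varphi'=U_0\varphi.
\end{equation}
Let first $j=0$. We use the expansion
\[ \Ai(X)\sim\frac{1}{2\sqrt\pi}X^{-1/4}e^{-\frac23X^{3/2}}\Big(1+\sum_{n\ge1}c_nX^{-3n/2}\Big),
\qquad|\arg X|\le\tfrac{2\pi}3, \]
and its termwise derivative, at $X=r_2^{2/3}(z+2s_2/r_2)$. They give complete expansions in
powers of $z^{-1/2}$, which begin with
\[ \varphi_2\sim\frac{e^{-\theta_2-\tau z}}{\sqrt2\,z^{1/4}}
\Big(1-\frac{s_2^2}{r_2}z^{-1/2}+\cdots\Big),\qquad
\frac{\varphi_4}{\varphi_2}\sim iz^{1/2}\Big(1+\frac{s_2^2}{r_2}z^{-1/2}+\cdots\Big). \]
Thus $\varphi_2$ and $\varphi_4$ are the corresponding components of $v_2$ multiplied by series
of the form $1+O(z^{-1/2})$ and $1+O(z^{-1})$, respectively. The fourth component of $v_2$ is
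$iz^{1/2}$ times the second. So a half-integer power of $z$ times one component is a constant multiple of
an integer power times the other, and we obtain
\begin{equation}\label{eq:Z}
\varphi\sim Zv^{(j)}\quad\text{in }H_j,\qquad Z=I+Z_1z^{-1}+Z_2z^{-2}+\cdots,
\end{equation}
for $j=0$.

For $j=2$ and $j=4$, the function $\Ai(X)$ is replaced by $e^{\pi i/3}\Ai(e^{-2\pi i/3}X)$ and
$e^{2\pi i/3}\Ai(e^{2\pi i/3}X)$, and $\arg z$ is centered at $2\pi/3$ and $-2\pi/3$,
respectively. In both cases the effect on the expansions is the substitution
$z^{1/4}\mapsto-iz^{1/4}$. This fixes $Z$ and turns $v_2$ into $v_4$. Hence \eqref{eq:Z}
holds with the same $Z$.

\emph{Step 2: the integrals.} Let $\delta=r_2^2\mu-C^{-1}\partial_x$, and let $T$ act
componentwise on $g\in\mathcal G^4$. Integration by parts gives
\begin{equation}\label{eq:parts}
(\partial_z+\tau)Tg=T(\delta g)-C^{-1}g(0)\varphi_2.
\end{equation}
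We compute $(\partial_z+\tau)^2Tg$ in two ways, by \eqref{eq:free} under the integral sign and
by two applications of \eqref{eq:parts}:
\[ r_2^2z\,Tg+T\big((r_2^2Cx+2r_2s_2)g\big)
=T(\delta^2g)-C^{-1}(\delta g)(0)\varphi_2-C^{-1}g(0)(s_2^2\varphi_2+ir_2\varphi_4). \]
That is,
\begin{equation}\label{eq:recursion}
z\,Tg=B(g)\varphi+T(Lg),\qquad Lg=r_2^{-2}\delta^2g-(Cx+2s_2/r_2)g,
\end{equation}
where $B(g)$ is the constant matrix with columns
\begin{equation}\label{eq:B}
B(g)=-\frac1{Cr_2^2}\Big(0,\ \ (\delta g)(0)+s_2^2g(0),\ \ 0,\ \ ir_2g(0)\Big).
\end{equation}
Neither $B$ nor $L$ depends on $j$, and $L$ preserves $\mathcal G^4$. Iteration gives
\[ Tg=\sum_{k=1}^nz^{-k}B(L^{k-1}g)\varphi+z^{-n}T(L^ng). \]
The last term is $O(|z|^{-n}\|v^{(j)}\|)$ in $H_j$, by \eqref{eq:Tbound} and Step 1. Therefore
\begin{equation}\label{eq:Texp}
T_jg\sim\Big(\sum_{k\ge1}B(L^{k-1}g)z^{-k}\Big)Z\,v^{(j)}\qquad\text{in }H_j.
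\end{equation}

\emph{Step 3: the vector $m^{(j)}$.} By \eqref{eq:even}, $m^{(j)}_1=-D^{-1}TQ$ and
$m^{(j)}_2=\varphi_2+TR$. Insert this into \eqref{eq:m34} and use \eqref{eq:parts}. Since
$Q(0)=q$ and $R(0)=u$, the boundary terms cancel the terms with $q\varphi_2$ and $u\varphi_2$.
What remains is
\begin{equation}\label{eq:dress}
m^{(j)}=\varphi+TG,
\end{equation}
where $G\in\mathcal G^4$ is independent of $j$:
\begin{equation}\label{eq:G}
\begin{aligned}
G_1&=-Q/D,&\qquad ir_1DG_3&=C^{-1}(Q'+uQ-qR)+(r_1^2\mu-s_1^2)Q,\\
G_2&=R,& ir_2G_4&=C^{-1}(-R'+uR-qQ)+(r_2^2\mu-s_2^2)R.
\end{aligned}
\end{equation}
The lemma follows by adding \eqref{eq:Z} and \eqref{eq:Texp} with $g=G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RH}}\label{sec:proofRH}

We use only three properties of the $m^{(j)}$: they are entire and $O(e^{c|z|^{3/2}})$,
they satisfy \eqref{eq:relations}, and they have expansions as in Lemma \ref{lem:half}.

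\begin{proof}
\emph{Jumps.} In each equation $M_k=M_{k-1}J_k$, three columns agree identically. For
$k=0,\dots,5$ the remaining column reads, in turn,
\begin{align*}
m^{(2)}-m^{(1)}&=m^{(4)}-m^{(5)},& m^{(3)}&=-m^{(5)}-m^{(0)}+m^{(1)},\\
-m^{(4)}&=m^{(3)}+m^{(0)}-m^{(2)},& m^{(5)}-m^{(4)}&=m^{(1)}-m^{(2)},\\
m^{(0)}&=-m^{(3)}+m^{(2)}-m^{(4)},& m^{(1)}&=m^{(3)}+m^{(0)}+m^{(5)}.
\end{align*}
All six follow from \eqref{eq:relations}. This proves \eqref{eq:jump}.

\emph{Asymptotics.} Put $E_k=M_kV^{-1}$. We show that $E_k$ has the asymptotic series $P$,
written $E_k\sim P$, uniformly in $\Omega_k$. This implies \eqref{eq:asy}. We need two
observations about $V$.

\begin{itemize}
\item[(a)] $V_+=V_-J_k$ on $\Gamma_k$ for $k=0,3$. Hence $E_5$ and $E_0$ continue each other
analytically across $\Gamma_0$, and so do $E_2$ and $E_3$ across $\Gamma_3$.

\item[(b)] Let $\Delta_1=\{\pi/6\le\arg z\le\pi/3\}$, let $\Delta_5$ be its complex conjugate,
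and let $\Delta_2=-\Delta_5$, $\Delta_4=-\Delta_1$. For large $z\in\Delta_1\cup\Delta_5$ we have
$\re\theta_1\le-c|z|^{3/2}$ and $\re\theta_2\ge-2|s_2||z|^{1/2}$. So $e^{2\theta_1}$ and
$e^{\theta_1-\theta_2\pm2\tau z}$ are exponentially small there. These are the factors that the
nonzero off-diagonal entries of $J_1$ and $J_5$ acquire on conjugation with the exponential
factor of $V$. The same holds for $J_2,J_4$ in $\Delta_2\cup\Delta_4$, with $\theta_1$ and
$\theta_2$ exchanged. Thus
\[ E_k=E_{k-1}VJ_kV^{-1}=E_{k-1}\big(I+O(e^{-c|z|^{3/2}})\big)
\quad\text{in }\Delta_k,\qquad k=1,2,4,5. \]
\end{itemize}

Let $\ell_k$ be the bisector of $\Omega_k$. It lies in $H_j$ for $j=k-1,\dots,k+2$, and these
are exactly the indices that occur in $M_k$. In \eqref{eq:table}, replace each $m^{(j)}$ by
$v^{(j)}$ and delete the second term of each difference. On $\ell_k$ this turns $M_k$ into $V$.
Indeed, a branch cut is crossed in only four cases, and for these (a) gives
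\[ v^{(5)}=-v_1\text{ on }\ell_0,\quad v^{(4)}=-v_2\text{ on }\ell_2,\quad
v^{(2)}=v_2\text{ on }\ell_3,\quad v^{(1)}=v_1\text{ on }\ell_5. \]
By the estimates in (b), each deleted term is exponentially small relative to the term that
was kept. So by Lemma \ref{lem:half} the $l$th column of $M_k$ is $\sim Pv_l$ on $\ell_k$.
The $l$th row of $V^{-1}$ is $O(|z|^{1/2}/\|v_l\|)$, and we conclude that
\begin{equation}\label{eq:bisector}
E_k\sim P\qquad\text{on }\ell_k.
\end{equation}

By the Phragm\'en-Lindel\"of principle, an analytic function of growth $O(e^{c|z|^{3/2}})$ on
the part $|z|\ge1$ of a closed sector of opening $\pi/3$ is bounded if it is bounded on both
edges. Apply this to $z^n(E-\sum_{k\le n}P_kz^{-k})$, for an analytic $E$ of that growth.
It shows that $E\sim P$ holds uniformly between two consecutive bisectors as soon as it
holds on both.

By \eqref{eq:bisector} and (b), $E_1\sim P$ on $\ell_0$, $\ell_1$ and $\ell_2$. Hence $E_1\sim P$
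for $\pi/6\le\arg z\le5\pi/6$. Likewise $E_4\sim P$ in the opposite sector. This covers
$\Omega_1$ and $\Omega_4$. By (b) it also gives the expansions of $E_0,E_2,E_3,E_5$ in
$\Delta_1,\Delta_2,\Delta_4,\Delta_5$, respectively. There remain the sector between $\ell_5$
and $\ell_0$ and the sector between $\ell_2$ and $\ell_3$. In each of them $MV^{-1}$ is analytic
by (a), and it is $\sim P$ on both edges by \eqref{eq:bisector}. So it is $\sim P$ throughout.

\emph{Uniqueness.} Since $\det J_k=\det V=1$, the function $\det M$ is entire and tends to $1$,
so $\det M\equiv1$. If $N$ is another solution, then $NM^{-1}$ has no jumps, is bounded near
$0$, and tends to $I$. By Liouville's theorem $N=M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ODE}}

\begin{proof}
Put $\varepsilon^{(j)}=(m^{(j)})'-Um^{(j)}$. Write $U(z)=z\Lambda+U(0)$, so that
$\Lambda x=(0,0,ir_1x_1,-ir_2x_2)^T$. For even $j$ we insert \eqref{eq:dress}, and use
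\eqref{eq:free} for $\varphi'$, \eqref{eq:parts} for $(T_jG)'$ and \eqref{eq:recursion} for
$zT_jG$. This gives
\[ \varepsilon^{(j)}=-U_1\varphi-C^{-1}G(0)\varphi_2-\Lambda B(G)\varphi+T_j\widehat G, \]
where $\widehat G=(\delta-\tau-U(0))G-\Lambda LG\in\mathcal G^4$. In section \ref{sec:appendix}
we check that
\begin{equation}\label{eq:entries}
U_1\varphi=-C^{-1}G(0)\varphi_2-\Lambda B(G)\varphi.
\end{equation}
Thus $\varepsilon^{(j)}=T_j\widehat G$ for even $j$. By \eqref{eq:Texp}, together with
\eqref{eq:symU} and \eqref{eq:sym} for odd $j$, there is one series $\widehat P$ without constant
term such that $\varepsilon^{(j)}\sim\widehat Pv^{(j)}$ in $H_j$ for all $j$.

The $\varepsilon^{(j)}$ are entire and $O(e^{c|z|^{3/2}})$, and they satisfy
\eqref{eq:relations} by linearity. So the vectors $m^{(j)}+\varepsilon^{(j)}$ have the three
properties used in section \ref{sec:proofRH}, and they too yield a solution of the RH problem.
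By uniqueness, $\varepsilon^{(j)}=0$ for every $j$.
\end{proof}

\section{Appendix: Proof of \eqref{eq:entries}}\label{sec:appendix}

By \eqref{eq:B}, it suffices to show that the fourth and second columns of $CU_1$ are
\[ \frac{i}{r_2}\Lambda G(0)\qquad\text{and}\qquad
-G(0)+\frac1{r_2^2}\Lambda\Big((r_2^2\mu+s_2^2)G(0)-\frac{G'(0)}{C}\Big), \]
respectively. We use \eqref{eq:G} and \eqref{eq:values}. The first vector is
$(0,0,r_1q/(r_2D),u)^T$, as required. The second begins with $q/D$ and $-u$. Since
$r_1^{-2}+r_2^{-2}=C^3$ and $Q'(0)=q'+uq$, its third entry is
\[ \frac{i}{r_1D}\Big(\frac{Q'(0)}C+(r_1^2\mu-s_1^2)q\Big)
+\frac{ir_1}{r_2^2D}\Big(\frac{Q'(0)}C-(r_2^2\mu+s_2^2)q\Big)=\frac{ir_1\beta}{D}. \]
Its fourth entry is
\[ \frac i{r_2}\Big(\frac{u^2-q^2-R'(0)}{C}+(r_2^2\mu-s_2^2)u\Big)
-\frac i{r_2}\Big((r_2^2\mu+s_2^2)u-\frac{R'(0)}C\Big)=i\beta_2. \]
This proves \eqref{eq:entries}. \qed

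\end{document}
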